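\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{\sc Remark}[section]
\def\pr{\mathsf{P}}
\def\ep{\mathsf{E}}
\def\av{\overline{\mathsf{E}}}
\def\sgn{\operatorname{sgn}}
\def\ind{\mathbb{I}}
\def\A{\mathcal{A}}
\def\la{\langle}
\def\ra{\rangle}

\title{On the Worst-Case Balance of Covariate-Adaptive Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pocock and Simon's minimization is used to balance treatment groups on every margin of a set of covariates. For each fixed covariate distribution, its marginal imbalances are known to be bounded in probability. We determine how large they can be when nothing is assumed about that distribution. For every non-increasing allocation function and every sufficiently large fixed number of equally weighted covariates, there are i.i.d.\ covariates under which the largest marginal imbalance of $n$ patients is of order $\sqrt n$, as under simple randomization. Weights on the overall and within-stratum imbalances do not prevent this. For Efron's biased coin six covariates suffice, and with $m$ levels per covariate the worst-case imbalance, averaged over the trial, is of order $\min\{\sqrt n,e^{\Theta(m)}\}$. Consequently, with $O(\log n)$ levels, the difference in means can be inconsistent even when the response is additive in the covariates being balanced.
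\end{abstract}

\section{Introduction}

A clinical trial should produce treatment groups that resemble each other in the important prognostic covariates. When there are too many covariates for stratification, the standard tool is minimization (Taves, 1974; Pocock and Simon, 1975). It favors the treatment that reduces the imbalances on the margins of the incoming patient, and it has been used in hundreds of trials (Taves, 2010). Its basic justification is due to Hu and Zhang (2020); see also Hu and Hu (2012) and Hu, Ye and Zhang (2023). For independent and identically distributed (i.i.d.) covariates, they proved that the marginal imbalances are bounded in probability, while under simple randomization they grow like $\sqrt n$. A theory of inference has since been developed (Ma, Hu and Zhang, 2015; Ye, Yi and Shao, 2022; Ma, Li, Zhang and Hu, 2024).

The bound of Hu and Zhang depends on the covariate distribution, which the trialist neither knows nor controls. Tao and Zhang (2026a) obtained rates in growing dimension, but assumed that the nonzero eigenvalues of a second moment matrix are bounded away from zero. Recent criticism of minimization concerns quantities that it does not try to balance, such as within-stratum imbalances (Fang and Ma, 2026; Tao and Zhang, 2026b). Meanwhile, work on online vector balancing has produced sequential rules that keep all marginal imbalances of order $\sqrt{\log n}$ for every covariate sequence (Kulkarni, Reis and Rothvoss, 2024; Aden-Ali, 2026). It is natural to ask whether minimization, too, balances its own margins in every population.

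In this paper we show that it does not. For every non-increasing allocation function, and with a large enough fixed number of covariates, the worst-case marginal imbalance has the same order $\sqrt n$ as under coin tossing. For the classical procedure with Efron's (1971) coin, this happens with six covariates having $O(\log n)$ levels each. We also prove a distribution-free upper bound that is exponential in the number of levels, and show that exponential growth is the truth. Finally, we show that the failure carries over to estimation and testing in additive models.

The closest earlier work that we know is that of Czerwi\'nski {\em et al.}\ (2026) on the deterministic greedy rule. For arbitrary sequences from a finite set of vectors, they bound the imbalance independently of $n$; for $0$--$1$ vectors in dimension $d$ the bound is $d^{d^2/2+o(d^2)}$. Their lower bound uses a sequence of nearly parallel vectors chosen by an adversary. Our setting presents three further difficulties: (i) the patients are i.i.d.\ and the assignments are random, so the process cannot be steered; (ii) the procedure is symmetric in the treatments, so every imbalance has mean zero; and (iii) the Markov chains involved have no explicit invariant laws. We break the symmetry with a bounded number of atypical patients, and control the chains by drift conditions and a separation of time scales.

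Section 2 describes the procedure and Section 3 states the results on balance. Section 4 treats inference, and Section 5 contains concluding remarks. All proofs are in Section 6.

\section{The Framework}

We use the two-treatment framework of Hu and Zhang (2020). There are $I$ covariates, and the $i$th has $m_i$ levels. The covariate profiles $Z_1,Z_2,\ldots$ are i.i.d.\ with distribution $\bm p$ on the strata $\bm k=(k_1,\ldots,k_I)$. Put $\varepsilon_t=1$ if patient $t$ receives treatment 1 and $\varepsilon_t=-1$ otherwise. Fix nonnegative weights with $w_o+\sum_iw_{m,i}+w_s=1$. The procedure is as follows.
\begin{enumerate}
\item[1)] After $n$ patients, let $D_n$, $D_n(i;k_i)$ and $D_n(\bm k)$ be the sums of the $\varepsilon_t$ over all patients, over the margin $(i;k_i)$ and over the stratum $\bm k$.
\item[2)] If the next patient belongs to stratum $\bm k$, compute
$$\Lambda_n(\bm k)=w_oD_n+\sum_{i=1}^Iw_{m,i}D_n(i;k_i)+w_sD_n(\bm k).$$
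\item[3)] Give this patient treatment 1 with probability $g(4\Lambda_n(\bm k))$.
\end{enumerate}
The allocation function satisfies $0<g<1$, $g(-u)=1-g(u)$, $g(u)\le1/2$ for $u\ge0$, and $\limsup_{u\to\infty}g(u)<1/2$. By the \emph{classical procedure} we mean Pocock and Simon's procedure with squared imbalances, equal weights and Efron's coin:
\begin{equation}\label{classical}
w_o=w_s=0,\qquad w_{m,i}=1/I,\qquad g(u)=\tfrac12(1-\beta\sgn u),\quad 0<\beta<1.
\end{equation}

Let $\phi(\bm k)$ be the unit vector with the entry $\sqrt{w_o}$ in an overall coordinate, $\sqrt{w_{m,i}}$ in the coordinate $(i;k_i)$ for each $i$, and $\sqrt{w_s}$ in the coordinate $\bm k$. Put $x_n=\sum_{t\le n}\varepsilon_t\phi(Z_t)$ and $\psi(u)=1-2g(4u)$. Then $\Lambda_n(\bm k)=\la x_n,\phi(\bm k)\ra$, and the next assignment has conditional mean $-\psi(\Lambda_n(\bm k))$. There are constants $b\in(0,1)$ and $u_0>0$ such that
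\begin{equation}\label{psi}
\psi(u)\ge b\ \text{ for } u\ge u_0,\qquad u\psi(u)\ge b(|u|-u_0)^+\ \text{ for all } u.
\end{equation}
The weighted sum of squared imbalances $\|x_n\|^2$ is the test function of Hu and Zhang (2020). Its conditional mean increases by at most one with each patient. Hence, even conditionally on the covariates,
\begin{equation}\label{trivial}
\ep\|x_n\|^2\le n.
\end{equation}
Under simple randomization this is an equality. We study the largest marginal imbalance
$$M_n=\max_{i,k_i}|D_n(i;k_i)|.$$

\section{Theoretical Properties}

We begin with a bound that does not involve the probabilities of the strata.

\begin{theorem}\label{thm1}
Let $w_*$ be the smallest positive weight and $r$ the dimension of the span of the vectors $\phi(\bm k)$, so that $r\le\sum_im_i$ when $w_s=0$. There is a constant $C$, depending only on $g$, such that for every $\bm p$ and every $n$,
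$$\frac1n\sum_{t=1}^n\ep\|x_t\|\le\min\big\{\sqrt n,\ (C/\sqrt{w_*})^r\big\}.$$
\end{theorem}

Our first main result says that, when the numbers of levels are unrestricted, the order $\sqrt n$ cannot be improved by the choice of the allocation function.

\begin{theorem}\label{thm2}
Let $g$ be any non-increasing allocation function, let $w_o,w_s\ge0$ with $w=1-w_o-w_s>0$, and let $w_{m,i}=w/I$. There is an $I_0$ such that for each $I\ge I_0$ the following holds with some $c>0$ not depending on $n$. For every $n$ there is a distribution $\bm p$ of $I$ covariates, each with finitely many levels, such that
$$\pr(M_n\ge c\sqrt n)\ge c.$$
\end{theorem}

\begin{remark}
The imbalance in Theorem \ref{thm2} is caused by the procedure and is not forced by the population. For every covariate sequence, the sequential rule of Aden-Ali (2026) gives $\max_{t\le n}M_t\le\{18I\log(2n^2/\delta)\}^{1/2}$ with probability at least $1-\delta$. The self-balancing walk of Alweiss, Liu and Sawhney (2021) attains a logarithmic bound with an allocation probability that is linear in $\Lambda$, with a slope that tends to zero as $n$ grows. Theorem \ref{thm2} shows that such a dependence on $n$ cannot be removed.
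\end{remark}

The proof of Theorem \ref{thm2} uses many covariates and polynomially many levels. Our second main result shows that the classical procedure needs neither.

\begin{theorem}\label{thm3}
Consider the classical procedure \eqref{classical} with an even number $I\ge6$ of covariates. There is a $c=c(I,\beta)>0$ with the following property. For all $m\ge2$ and $n\ge1$ there is a distribution $\bm p$, with at most $m$ levels per covariate, such that
$$\pr\big(M_t\ge c\min\{\sqrt n,\,2^{m/3}\}\big)\ge c\qquad\text{for every } t\in[n/2,n].$$
\end{theorem}

For the classical procedure $M_t\le\sqrt I\|x_t\|$. Theorems \ref{thm1} and \ref{thm3} therefore determine its worst case.

\begin{corollary}\label{cor1}
In the setting of Theorem \ref{thm3}, let $\mathcal M(n,m)$ be the supremum of $n^{-1}\sum_{t\le n}\ep M_t$ over all distributions with $m$ levels per covariate. There are constants $c,C>0$, not depending on $n$ or $m$, such that
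$$c\min\{\sqrt n,\,2^{m/3}\}\le\mathcal M(n,m)\le\sqrt I\min\{\sqrt n,\,(C\sqrt I)^{Im}\}.$$
In particular, $\mathcal M(n,m)=n^{o(1)}$ if and only if $m=o(\log n)$, and $\mathcal M(n,m)$ is of order $\sqrt n$ once $m\ge\frac32\log_2n$.
\end{corollary}

\begin{remark}
The lower bounds also hold with all strata having positive probability: mixing $\bm p$ with the uniform distribution at weight $c/(2n)$ changes each probability above by at most $c/2$. For the classical procedure, the $\sqrt n$ lower bound extends to odd $I\ge7$ by appending a covariate that is uniform on $n^3$ levels.
\end{remark}

Both lower bounds are built from two parts. The first part, a \emph{battery}, exploits the discreteness of the imbalances. Suppose that a sum of imbalances moves in steps of $3$, and that one atypical patient has placed it in $1+3\mathbb Z$. Efron's coin sees only the sign, so it centers this sum at $-1/2$ instead of $0$. We add such displacements until they push the assignments in one stratum persistently in one direction. For a general $g$, we show by a Laplace transform argument that some displacement of this kind is nonzero.

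The second part is an \emph{amplifier}. Normally the push would soon be cancelled by the imbalance that it creates. The amplifier is a chain of strata that moves this imbalance to other margins and doubles it at each stage. With $L$ stages the push can continue for $4^L$ patients, and the last margin reaches an imbalance of order $2^L$. Exponentially ill-conditioned $0$--$1$ matrices of this sort are well known; see Alon and Vu (1997).

\section{An Application to Statistical Inference}

Consider the additive model
\begin{equation}\label{model}
Y_t=\vartheta\,\ind\{\varepsilon_t=1\}+f(Z_t)+e_t,\qquad f(\bm k)=\sum_{i=1}^Iz(i;k_i),
\end{equation}
where the $e_t$ are i.i.d.\ standard normal and independent of the design. Let $\widehat\vartheta$ be the difference between the two sample means. This is the model for which marginal balance is intended. For a fixed population, the two-sample $t$-test is known to be conservative in such models (Shao, Yu and Zhong, 2010; Ma, Hu and Zhang, 2015). The next theorem shows that this does not hold uniformly over populations.

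\begin{theorem}\label{thm4}
Consider the classical procedure with an even $I\ge6$, and let $\delta>0$. There are $c,C>0$ with the following property. For all large $n$ there exist a distribution $\bm p$ with at most $C\log n$ levels per covariate, and an additive $f$ with $|f(Z_1)|\le1$ almost surely, such that in model \eqref{model}
$$\pr(|\widehat\vartheta-\vartheta|\ge c)\ge1-\delta.$$
At any fixed level, the two-sided two-sample $t$-test then rejects the true value of $\vartheta$ with probability at least $1-\delta-o(1)$.
\end{theorem}

In the same populations, simple randomization gives $\widehat\vartheta-\vartheta=O_P(n^{-1/2})$, because $f$ is bounded.

\section{Concluding Remarks}

The boundedness of the marginal imbalances under minimization is a statement about one population at a time. We have shown that the bound can be exponential in the number of levels, and that without a restriction on the levels the worst case has the order of simple randomization. Some condition on the population, such as the eigenvalue condition of Tao and Zhang (2026a), is therefore necessary for any guarantee that is polynomial in the number of margins. Theorem \ref{thm4} is also a reason to adjust for the minimization factors in the analysis: in model \eqref{model}, least squares inference is exact conditionally on the design.

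These are worst-case results. Our distributions depend on $n$, have strongly dependent covariates, and contain a bounded number of profiles of probability $1/n$. The constants are small and are not explicit. We do not claim that the effect is visible in a typical trial.

Several questions remain open. We do not know the worst case of the classical procedure with three, four or five covariates. For two covariates and the deterministic rule, Bansal {\em et al.}\ (2026) prove the bound $O(n^{1/3})$. We also do not know whether $O(\log n)$ levels suffice in Theorem \ref{thm2}, or whether the exponential bound of Theorem \ref{thm1} holds at each fixed time.

\section{Appendix: Proofs}

A \emph{system} consists of a finite set $\mathcal S$ of vectors of norm at most one that generate a lattice, positive probabilities $p(\phi)$, and an odd function $\psi$ satisfying $|\psi|<1$ and \eqref{psi}. In each step a vector $\phi$ is drawn and $x$ moves to $x+\varepsilon\phi$, where $\varepsilon=\pm1$ has conditional mean $-\psi(\la x,\phi\ra)$. For every orthogonal projection $P$,
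\begin{equation}\label{energy}
\ep\big[\|P(x+\varepsilon\phi)\|^2-\|Px\|^2\,\big|\,x,\phi\big]=-2\psi(\la x,\phi\ra)\la Px,\phi\ra+\|P\phi\|^2.
\end{equation}
For a run of $t$ steps we write $\av F=t^{-1}\sum_{s<t}\ep F_s$. The \emph{drift} of a process is its conditional mean increment. We use repeatedly that
\begin{equation}\label{drift}
\text{if $V\ge0$ has drift at most $-F$, then $\av F\le\ep V_0/t$.}
\end{equation}

\subsection{The upper bound}

Like Czerwi\'nski {\em et al.}\ (2026), we work along a chain of subspaces. Here the chain is selected by the drift.

\begin{lemma}\label{lem1}
Let $P$ be the projection onto the span of $\mathcal S$, let $r$ be its rank, and let $\Delta$ be the smallest volume spanned by $r$ independent vectors of $\mathcal S$. Put $C=2+u_0+1/b$ and $\omega=1+\|x_0\|^2/(t\min_\phi p(\phi))$. Then $\av\|Px\|\le\omega C^r/\Delta$. On each coset of the lattice, the chain has a unique invariant law, and under it $\ep\|Px\|\le C^r/\Delta$.
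\end{lemma}

\noindent{\bf Proof.} We choose independent vectors $\phi_1,\ldots,\phi_r\in\mathcal S$ in turn. Let $P_j$ project onto $W_j={\rm span}(\phi_1,\ldots,\phi_j)$ and put $B_j=\av\|P_jx\|$, so that $B_0=0$. Write $h_\phi=\la x,\phi\ra$. Vectors in $W_j$ do not change $(1-P_j)x$. Applying \eqref{energy} and \eqref{drift} to $1-P_j$ gives
$$\sum_{\phi\notin W_j}p(\phi)\big\{2\av[h_\phi\psi(h_\phi)]-2B_j-1\big\}\le\|x_0\|^2/t.$$
So for $j<r$ some $\phi\notin W_j$ satisfies $\av|h_\phi|\le u_0+(B_j+\omega)/b$. Take it as $\phi_{j+1}$, and let $d_j\le1$ be its distance from $W_j$. Since
$$\|P_{j+1}x\|\le\|P_jx\|+(|h_\phi|+\|P_jx\|)/d_j,$$
we get $\omega+B_{j+1}\le(C/d_j)(\omega+B_j)$. The first claim follows from $\prod_jd_j\ge\Delta$. The chain is irreducible on a coset because $|\psi|<1$, and its time-averaged laws are tight. Letting $t\to\infty$ and using Fatou's lemma gives the second claim. $\Box$

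\medskip\noindent{\bf Proof of Theorem \ref{thm1}.} The bound $\sqrt n$ follows from \eqref{trivial}. By the Cauchy--Binet formula, any $j$ independent vectors $\phi(\bm k)$ have Gram determinant at least $w_*^j$. Apply Lemma \ref{lem1} to the strata of positive probability, with $x_0=0$ and $t=n+1$, and enlarge $C$. $\Box$

\subsection{Two tools for the lower bounds}

The first tool says that rare perturbations hardly affect time averages.

\begin{lemma}\label{lem2}
Let $Q$ be a Markov kernel on a countable set $E$, and let $|\cdot|$ be a nonnegative function on $E$ with finite sublevel sets. Suppose that $\pi(A)\ge a$ for every invariant probability $\pi$ of $Q$. Given $C,\delta>0$, there is an $\eta_0>0$ with the following property. Let $(Y_s,\lambda_s)$ be an adapted process in $E\times[0,1]$ such that the conditional law of $(Y_{s+1},\lambda_{s+1})$ is always within $\eta_0$ of $Q(Y_s,\cdot)\otimes\delta_{\lambda_s}$ in total variation. If $t\ge1/\eta_0$ and $\av|Y|\le C$, then
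$$\av\big[\lambda(\ind\{Y\in A\}-a)\big]\ge-\delta.$$
\end{lemma}

\noindent{\bf Proof.} Otherwise, take counterexamples with $\eta_0\to0$. The measures $\nu(B)=\av[\lambda\ind\{Y\in B\}]$ are tight. For $|F|\le1$, telescoping $\lambda_sF(Y_s)$ gives $|\nu(QF-F)|\le2\eta_0+2/t$. Every limit point $\nu$ is thus a finite invariant measure, so $\nu(A)\ge a\nu(E)$. This is a contradiction. $\Box$

\medskip
From now on $w_{m,i}=w/I$. A \emph{profile} is a set $A$ of levels of distinct covariates; a stratum is a profile with $I$ elements. We attach to $A$ the vector $(\sqrt{w_o},\sqrt{w/I}\,\bm 1_A)$, without a within-stratum coordinate. We write $D(a)$ for the current imbalance at level $a$.

A \emph{pump} consists of constants $J$, $T_0$ and $c_0\in(0,1/2)$ and, for every integer $T\ge T_0$, a distribution of \emph{main} profiles, $J$ \emph{seed} profiles and a function $z$ on the levels, with the following properties. Here $K=\sum_az(a)D(a)$.
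\begin{description}
\item[\rm(P1)] $\sum_a|z(a)|\le\sqrt T/c_0$, and $|\sum_{a\in A}z(a)|\le1$ for every main or seed profile $A$.
\item[\rm(P2)] If the seeds are inserted once each, at any given positions, in a sequence of i.i.d.\ main patients, then all of them receive treatment 1 with probability at least $c_0$.
\item[\rm(P3)] Suppose that a random state $x$ with $\ep\|x\|^2\le c_0T$ results from at most $c_0T$ main or seed patients, and that each seed occurred once and received treatment 1. Then, after $t\in[T/4,2T]$ further i.i.d.\ main patients, $\ep K\ge c_0T$.
\end{description}
These properties persist when $c_0$ is decreased. In both constructions below, $L$ is the least integer with $4^L\ge3T$.

\begin{lemma}\label{lem3}
For every pump there are $c>0$ and $T_1$ such that the following holds for $n\ge T\ge T_1$. Give probability $1/n$ to each seed and probability $(T/n)(1-J/n)$ to the main distribution. If $T<n$, assume $w_o=0$ and give the remaining probability to an idle stratum with levels of its own. Then, for each $t\in[n/2,n]$,
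$$\pr(K_t\ge cT)\ge c\qquad\text{and}\qquad\pr(M_t\ge c\sqrt T)\ge c.$$
\end{lemma}

\noindent{\bf Proof.} Idle patients do not affect the others, and we leave them out of $x$. Put $a=c_0^2/4$ and consider three events:
\begin{itemize}
\item each seed occurs exactly once among the $n$ patients, and does so by time $an$;
\item at most $2aT$ non-idle patients arrive by time $an$;
\item between $T/4$ and $2T$ main patients arrive in $(an,t]$.
\end{itemize}
As $T\to\infty$, uniformly in $n$ and $t$, the first probability tends to $(a/e)^J$ and the other two tend to one. Condition on any pattern of seed, main and idle patients for which all three occur. By (P2), all seeds receive treatment 1 with probability at least $c_0$. Conditionally on this as well, \eqref{trivial} gives $\ep\|x\|^2\le2aT/c_0\le c_0T$ at time $\lfloor an\rfloor$. By (P3), the conditional mean of $K_t$ is at least $c_0T$. Since $K_t\le3T$, we have $K_t\ge c_0T/2$ with conditional probability at least $c_0/6$. Finally, $M_t\ge c_0K_t/\sqrt T$ by (P1). $\Box$

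\subsection{Proof of Theorem \ref{thm2}}

We construct a pump whose profiles all have fewer than $I$ elements. This suffices, for the following reason. Take $T=n$ in Lemma \ref{lem3}, and complete each patient's profile by independent uniform draws from $n^3$ additional levels per covariate. With probability at least $1-I/n$, no additional level is drawn twice. On that event, each patient's additional levels and stratum have zero imbalance on arrival, so the procedure coincides with the system of profiles. The finitely many small values of $n$ are handled by decreasing $c$.

Write $X(A)=I^{-1}\sum_{a\in A}D(a)$. A patient with profile $A$ then meets
$$\Lambda=w_oD+wX(A).$$
If $w_o>0$, let $D^*$ have the invariant law of $D$ when only the empty profile arrives; otherwise put $D^*=0$. The function
$$\chi(u)=\ep\psi(wu+w_oD^*)$$
is odd and non-decreasing, with $|\chi|<1$ and $\chi(\infty)>0$. For a random variable $S$, put $\chi_S(u)=\ep\chi(u+S)$.

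\medskip\noindent{\it Step 1: two time scales.} Suppose that the state space of a system is a product, with states $(y,y')$. Suppose that the fast vectors move only $y$, according to an irreducible kernel with invariant law $\pi$, and that the other, slow, vectors have total probability $\eta$. Averaging a slow step over $y\sim\pi$ gives a kernel for $y'$; suppose that it has a unique invariant law $\pi'$. Then the invariant law of the system tends to $\pi\otimes\pi'$ as $\eta\to0$.

Indeed, these laws are tight by Lemma \ref{lem1}. Any limit is invariant for the fast kernel, so it has the form $\pi\otimes\nu$. For bounded $F$, the stationary mean change of $F(y')$ in a slow step is zero for every $\eta$. Passing to the limit gives $\nu=\pi'$.

\medskip\noindent{\it Step 2: sources.} A \emph{block} $B$ of size $\theta$ is a set of $\theta I$ levels of distinct covariates. If all profiles contain $B$ entirely or avoid it, then $X(B)$ stays in a class $r+\theta\mathbb Z$. We call $r\in I^{-1}\mathbb Z$ the offset. A \emph{source} is a system with the following features. It has finitely many disjoint blocks with prescribed offsets, one of which is called its output. Its profiles are unions of blocks with fewer than $I$ elements, and the lattice generated by their indicators contains the indicator of every block. A patient with profile $A$ has mean assignment $-\chi(X(A))$. The state space of a source is the product of the classes of its blocks. Its \emph{law} is the stationary law of $X(B)$ for the output $B$.

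Let $\A_I(\theta)$ be the set of finite mixtures of finite convolutions of laws of sources, where in each convolution the output sizes add up to at most $\theta$. The empty convolution is $\delta_0$. Let $\A(\theta)$ be the set of weak limits of sequences $\mu_I\in\A_I(\theta)$, as $I\to\infty$ through all integers. Each $\A(\theta)$ is closed and convex. It is invariant under reflection, since we may negate the offsets. Moreover $\A(\theta)*\A(\theta')\subset\A(\theta+\theta')$.

For real $r$ and $\theta>0$, let $\mu(S,\theta,r)$ be the probability $\mu$ on $r+\theta\mathbb Z$ defined by
\begin{equation}\label{bd}
\mu(u)\{1-\chi_S(u)\}=\mu(u+\theta)\{1+\chi_S(u+\theta)\}.
\end{equation}

\begin{lemma}\label{lem4}
If the law of $S$ is in $\A(\theta')$, $\theta+\theta'<1$, and $\chi_S$ is continuous at every point of $r+\theta\mathbb Z$, then $\mu(S,\theta,r)\in\A(\theta)$.
\end{lemma}

\noindent{\bf Proof.} Let $S_I\to S$ in distribution, with laws in $\A_I(\theta')$. Take a new block $B$ of size $\theta_I=\lfloor\theta I\rfloor/I$ and offset $r_I=\lfloor rI\rfloor/I$. For each component of the mixture defining $S_I$, take separate copies of its sources. Permute the covariates in each copy so that these outputs and $B$ occupy disjoint sets of covariates. Add their union as a slow profile, with probability proportional to the weight of the component. The result is a source with output $B$. The product of the invariant laws of the copies is invariant for the fast steps. By Step 1, the law of the new source can be made arbitrarily close to $\mu(S_I,\theta_I,r_I)$.

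Finally, $\chi_{S_I}(r_I+j\theta_I)\to\chi_S(r+j\theta)$ for each integer $j$. Since $(S_I)$ is tight, \eqref{bd} gives uniformly geometric tails. Hence $\mu(S_I,\theta_I,r_I)\to\mu(S,\theta,r)$. $\Box$

\begin{lemma}\label{lem5}
$\A(1/2)$ contains $\delta_v$ for arbitrarily large $v$.
\end{lemma}

\noindent{\bf Proof.} (a) \emph{A law with a density.} By Lemma \ref{lem4}, $\mu(0,1/4,r)\in\A(1/4)$ for all but countably many $r$. Let $S_0$ have the mixture of these laws over $r$ uniform on $[0,1/4]$. Its law is in $\A(1/4)$ and has a symmetric density bounded by $4$. By \eqref{bd}, the density is bounded below on compact sets. Since $\chi_{S_0}(u)=\int\pr(y-u<S_0\le y)\,d\chi(y)$ for $u\ge0$, we obtain
$$c\min(u,1)\le\chi_{S_0}(u)\le8u,\qquad u\ge0.$$

(b) \emph{Normal laws.} Let $y_\theta$ have the symmetric law $\mu=\mu(S_0,\theta,0)\in\A(\theta)$, with $\theta$ small. By \eqref{bd} and (a),
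$$\mu(j\theta)\le\mu(0)e^{-c'\min(\theta j^2,|j|)}\ \text{ for all } j,\qquad \mu(j\theta)\ge c'\mu(0)\ \text{ for } |j|\le\theta^{-1/2}.$$
Hence $\ep y_\theta^2\asymp\theta$ and $\ep y_\theta^4=O(\theta^2)$. A sum of $\lfloor\sigma^2/\ep y_\theta^2\rfloor$ independent copies has total size at most $C\sigma^2$. By Lyapunov's central limit theorem, there is a $\sigma_0>0$ such that $N(0,\sigma^2)\in\A(1/4)$ for all $\sigma\le\sigma_0$.

(c) \emph{A nonzero bias.} Fix $r\notin\frac18\mathbb Z$ with $\mu(0,1/4,r)\in\A(1/4)$, and let $\xi$ have this law. It has exponential tails, and it is not symmetric because its support is not. Let $G$ be standard normal, and let $\xi'$ have the symmetric law $d\chi/(2\chi(\infty))$, all independent. Put $S_\sigma=\xi+\sigma G$ and $W=\xi-\xi'$. Then
$$\chi_{S_\sigma}(0)=\chi(\infty)\,\ep\sgn(W+\sigma G)=\frac{2\chi(\infty)}{\sigma\sqrt{2\pi}}\int_0^\infty\{\pr(W>u)-\pr(W<-u)\}e^{-u^2/2\sigma^2}du.$$
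Suppose that this vanishes for all $\sigma\in(0,\sigma_0)$. By the uniqueness of Laplace transforms, $W$ is symmetric. The characteristic function of $\xi'$ is real and nonzero near $0$, so that of $\xi$ is real near $0$. Being analytic, it is real on the whole line, and $\xi$ is symmetric. This is a contradiction. So $\chi_{S_\sigma}(0)\ne0$ for some $S_\sigma$ with law in $\A(1/2)$.

(d) \emph{Point masses.} The function $\chi_{S_\sigma}$ is continuous and strictly increasing, with a unique zero $u^*\ne0$. Outside any neighborhood of $u^*$, consecutive masses of $\mu(S_\sigma,\theta,0)$ decrease away from $u^*$ by a factor bounded away from one, uniformly in small $\theta$. So these laws tend to $\delta_{u^*}$ as $\theta\to0$. Thus $\delta_{u^*}\in\A(\theta)$ for every $\theta>0$. Reflection and convolution give $\delta_{j|u^*|}\in\A(1/2)$ for every $j\ge1$. $\Box$

\medskip\noindent{\it Step 3: the pump.} Let $v$ be a constant, to be chosen in terms of $g$, $w_o$ and $w$ only. By Lemma \ref{lem5}, for every large $I$ there are sources with outputs of total size at most $1/2$ whose independent stationary output values add up to at least $v$ with probability greater than $1-b/16$. Place the outputs in disjoint sets of covariates, avoiding covariate 1, and let $S$ be the sum of their values.

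The \emph{battery} consists of these sources, now run by the actual rule with mean assignment $-\psi(\Lambda)$. If $w_o>0$, we add the empty profile with probability $1-\eta'$. By Step 1, with $D$ as the fast variable, we can choose $\eta'\le b/8$ so that $\pr(S\ge v)>1-b/16$ under the invariant law of the battery. For each block of size $\theta$ and offset $r\in(0,\theta)$, we take one seed consisting of $rI$ of its levels. When the seeds receive treatment 1, they create the prescribed offsets.

The \emph{amplifier} uses new levels $\mathsf a_j,\mathsf b_j,\mathsf c_j$ of covariates $1,2,3$, and the profiles
$$A_{j1}=\{\mathsf a_j,\mathsf b_j\},\quad A_{j2}=\{\mathsf a_j,\mathsf c_j\},\quad A_{j3}=\{\mathsf a_{j+1},\mathsf b_j,\mathsf c_j\},\qquad0\le j<L.$$
Within the amplifier, $A_{ji}$ has probability $q_j$ proportional to $2^{-j}$, so that $q_j\ge2^{-j}/6$. The \emph{link} is the profile formed by $\mathsf a_0$ and the outputs. The main distribution gives probability $\eta$ to the amplifier, $\eta^2$ to the link, and the rest to the battery, where $\eta\le b/16$.

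Put $z(\mathsf a_j)=-2^j$, $z(\mathsf b_j)=z(\mathsf c_j)=2^j$, and $z=0$ elsewhere. The sum of $z$ is $-1$ on the link and $0$ on all other profiles, and $\sum|z|\le4\cdot2^L$. This proves (P1).

Let $y$ be the projection of $x$ onto the span of the battery vectors. By \eqref{energy} and \eqref{psi}, for small $\eta$ and in every state,
\begin{equation}\label{ydrift}
\text{the drift of $\|y\|^2$ in a main step is at most $C-c\|y\|$,}
\end{equation}
where $c,C>0$ depend only on the battery. So $\|y\|$ has increments bounded by one, and drift at most $-c/4$ outside a bounded set. As in Hajek (1982), for small $\delta>0$ a main step takes $e^{\delta\|y\|}$ to conditional mean at most $(1-\delta')e^{\delta\|y\|}+C'$, with $\delta'>0$. A seed multiplies it by at most $e^\delta$. Each seed meets $|\Lambda|\le\|y\|+J$, so these values are tight, uniformly in $T$ and in the positions of the seeds. If $E_i$ is the event that the first $i$ seeds receive treatment 1, then for every $u>0$
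$$\pr(E_{i+1})\ge g(4u)\big\{\pr(E_i)-\pr(\text{seed $i+1$ meets }|\Lambda|>u)\big\}.$$
Taking $u$ large at each of the $J$ stages proves (P2).

\medskip\noindent{\it Step 4: proof of (P3).} Take $c_0\le\eta/4$. If $w_o>0$, the nonempty profiles have total probability at most $b/4$. So $D^2$ has drift at most $1+2bu_0/w_o-b|D|$, and \eqref{drift} gives $\av[w_o|D|]\le C_1$. Here and below, $C_1$ and $C_2$ depend only on $g$, $w_o$ and $w$. Next,
$$X(\mathsf a_0)=2^{-L}X(\mathsf a_L)+\sum_{j<L}2^{-j-1}\{X(A_{j1})+X(A_{j2})-X(A_{j3})\}.$$
With $H=w\sum_{j,i}q_j|X(A_{ji})|$, this gives $w|X(\mathsf a_0)|\le2^{-L}\|x\|+3H$. Throughout the run, $\ep\|x\|\le\sqrt{3T}\le2^L$. Let $V$ be the part of $\|x\|^2$ carried by the amplifier levels. By \eqref{energy} and \eqref{psi}, its drift is at most
$$\eta\{-2bH+4w_o|D|+2bu_0+1\}+\eta^2\{2w|X(\mathsf a_0)|+1\}.$$
Since $6\eta\le b$ and $\ep V_0/t\le\eta$, \eqref{drift} bounds $\av H$, and therefore
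$$\av\big[w|X(\mathsf a_0)|+w_o|D|\big]\le C_2.$$

As $C_2$ does not depend on $I$ or on the battery, we may define $v$ by $wv=u_0+8C_2/b$. A link patient meets $\Lambda=wS+wX(\mathsf a_0)+w_oD$. By \eqref{ydrift}, \eqref{drift} and Lemma \ref{lem2} with $\lambda=1$, we have $\av\,\ind\{S<v\}\le b/8$ when $\eta$ is small and $T$ is large. Markov's inequality now gives $\av\,\ind\{\Lambda<u_0\}\le b/4$, so $\av\psi(\Lambda)\ge b/2$. The drift of $K$ is $\eta^2\psi(\Lambda)$. At the end of the run, therefore,
$$\ep K\ge-c_0T+\eta^2bT/8\ge c_0T$$
if $c_0$ is small. This proves (P3) and the theorem. $\Box$

\subsection{Proof of Theorem \ref{thm3}}

We construct a pump whose profiles are complete strata. Write $I=2N$ with $N\ge3$. We multiply all vectors by $\sqrt I$, so that $x$ lists the marginal imbalances and $\phi$ is the indicator of a stratum. Property (P2) holds because each treatment always has probability at least $(1-\beta)/2$. A \emph{left block} consists of one level of each of the covariates $1,\ldots,N$, and a \emph{right block} of one level of each of the covariates $N+1,\ldots,2N$.

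\medskip\noindent{\it Step 1: a path of batteries.} Let $R,\ell\ge3$ be odd constants, to be chosen later. Take disjoint blocks $B_0,\ldots,B_{R\ell+1}$, left for even indices and right for odd ones, and put $X_e=(-1)^e\la x,\bm 1_{B_e}\ra$. \emph{Edge} $e$ is the stratum $B_{e-1}\cup B_e$. A patient on this edge transfers $N\tau$ from $X_{e-1}$ to $X_e$, where $\tau=(-1)^e\varepsilon$, and
\begin{equation}\label{transfer}
\ep[\tau\,|\,x]=\beta\sgn(X_{e-1}-X_e).
\end{equation}
For $1\le j\le R$, \emph{battery} $j$ consists of the blocks $B_{(j-1)\ell+i}$, $1\le i\le\ell$, and the $\ell-1$ edges between them. For $0\le j\le R$, \emph{link} $j$ is the edge $j\ell+1$. Let $U_j$ be the sum of $\tau$ over all patients on link $j$ so far.

The seeds are chosen to produce
\begin{equation}\label{offset}
X_{(j-1)\ell+i}\equiv-i\pmod N.
\end{equation}
If this requires $\la x,\bm 1_{B_e}\ra\equiv r$ with $0<r<N$, we take one seed containing $r$ levels of $B_e$ and a spare level of every other covariate. No main stratum uses the spare levels. Main patients preserve \eqref{offset}. The mean $\bar X_j$ of the $X_e$ in battery $j$ then satisfies
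\begin{equation}\label{means}
|\bar X_j-\zeta_j|\le N,\qquad\text{where }\ \zeta_j=N(U_{j-1}-U_j)/\ell.
\end{equation}
Put $Y_{j,i}=X_{(j-1)\ell+i}-\bar X_j$ and $v=(N-2)(\ell-1)/4$.

\begin{lemma}\label{lem6}
Run one battery alone, with equally likely edges and subject to \eqref{offset}. There is a random variable $\Xi$, symmetric about $v$ and with $\ep|\Xi|\le12v/\beta$, such that for every value of $\sum_iX_i$ the stationary variables $Y_\ell$ and $-Y_1$ are both stochastically at least $\Xi-N$.
\end{lemma}

\noindent{\bf Proof.} Put $\xi_i=(X_i+i)/N\in\mathbb Z$. On the chosen edge, one unit moves from $\xi_{i-1}$ to $\xi_i$ with probability $(1+\beta)/2$ if $\xi_{i-1}\ge\xi_i$, and with probability $(1-\beta)/2$ if $\xi_{i-1}<\xi_i$. Otherwise one unit moves in the opposite direction. Let $\pi_S$ be the invariant law on $\{\sum_i\xi_i=S\}$, which exists by Lemma \ref{lem1}.

The maps $\xi_i\mapsto i-(\ell+1)/2-\xi_i$ and $\xi_i\mapsto-\xi_{\ell+1-i}$ preserve the transition probabilities and the class $S=0$. Hence they preserve $\pi_0$. Let $\Xi$ have the law of $Y_\ell=N\xi_\ell-(\ell-1)/2$ under $\pi_0$. By the first map, $\xi_\ell$ is symmetric about $(\ell-1)/4$, so $\Xi$ is symmetric about $v$. By the second map, $-Y_1$ has the same law as $\Xi$. On the edge between $i-1$ and $i$, the drift of $\sum X_i^2$ is $2N^2-2N\beta|X_{i-1}-X_i|$. By \eqref{drift} and Fatou's lemma,
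$$\ep|\Xi|\le\sum_{i=2}^\ell\ep|X_{i-1}-X_i|\le(\ell-1)N/\beta\le12v/\beta.$$

For general $S$ we use the monotone coupling of misanthrope processes (Cocozza-Thivent, 1985). The lazy version of the chain picks an edge and a direction $i\to i'$ uniformly. It then moves one unit with a probability that is non-decreasing in $\xi_i-\xi_{i'}$. Drive two copies $\xi\le\xi'$ by the same choices and the same uniform variable. If only the upper copy moves, then $\xi_i<\xi'_i$ before the move. If only the lower copy moves, then $\xi_{i'}<\xi'_{i'}$ before the move. So the order is preserved, and $\pi_S$ is stochastically increasing in $S$. Also, $\pi_{S+\ell}$ is $\pi_S$ shifted by one in every coordinate. Thus $\pi_S$ lies between the shifts of $\pi_0$ by $\lfloor S/\ell\rfloor$ and by $\lfloor S/\ell\rfloor+1$. Subtracting the mean gives the claim. $\Box$

\medskip
Let $\Xi'$ be an independent copy of $\Xi$. The interval $[-24v/\beta,24v/\beta]$ has probability at least $1/2$ and splits into at most $49/\beta$ intervals of length at most $v$. By the Cauchy--Schwarz inequality, $\pr(|\Xi-\Xi'|\le v)\ge\beta/200$. Since $\Xi+\Xi'-2v$ has the symmetric law of $\Xi-\Xi'$,
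$$\pr(\Xi+\Xi'\ge v)\ge\tfrac12+\gamma,\qquad\gamma=\beta/400.$$
Also $\pr(\Xi\ge-48v/\beta)\ge3/4$. Define the events
\begin{gather*}
E_j=\{Y_{j,\ell}-Y_{j+1,1}\ge v-2N\}\quad(0<j<R),\\
E_0=\{-Y_{1,1}\ge-48v/\beta-N\},\qquad E_R=\{Y_{R,\ell}\ge-48v/\beta-N\}.
\end{gather*}
Without the links, every invariant law $\pi$ of $Y=(Y_{j,i})$ is a mixture of products of the stationary laws in Lemma \ref{lem6}. Therefore
\begin{equation}\label{events}
\pi(E_j)\ge\tfrac12+\gamma,\qquad0\le j\le R.
\end{equation}

\medskip\noindent{\it Step 2: the amplifier.} Put $\mathsf a_0^+=B_0$ and $\mathsf a_0^-=B_{R\ell+1}$. Take new left blocks $\mathsf a_j^\pm$ for $1\le j\le L$. For $0\le j<L$, take new levels $\mathsf b_j^\pm$ of covariate $N+1$ and $\mathsf c_j^\pm$ of covariate $N+2$. Stage $j$ consists of three pairs of strata $\phi_{j1}^\pm,\phi_{j2}^\pm,\phi_{j3}^\pm$, which contain respectively
$$(\mathsf a_j^\pm,\mathsf b_j^\pm),\qquad(\mathsf a_j^\pm,\mathsf c_j^\pm),\qquad(\mathsf a_{j+1}^\pm,\mathsf b_j^\pm,\mathsf c_j^\pm).$$
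In the remaining covariates, the two strata of a pair share levels that no other stratum uses. Each pair has at least one such level, because $N\ge3$. The amplifier uses at most $3L+2$ levels of each covariate.

Let $\bm a_j=\bm 1_{\mathsf a_j^+}-\bm 1_{\mathsf a_j^-}$, and define $\bm b_j$ and $\bm c_j$ in the same way. The differences within the three pairs are $\bm a_j+\bm b_j$, $\bm a_j+\bm c_j$ and $\bm a_{j+1}+\bm b_j+\bm c_j$. The vector
$$z=-\frac1N\sum_{j\le L}2^j\bm a_j+\sum_{j<L}2^j(\bm b_j+\bm c_j)$$
is orthogonal to all main and seed strata except links $0$ and $R$, with which its inner products are $-1$ and $1$. Also $\sum|z|\le8\cdot2^L$. So (P1) holds, and $K=U_0+U_R$.

Let $\Gamma$ be the Gram matrix of the amplifier strata. We claim that its eigenvalues lie in $[c,3I]$, with $c>0$ independent of $L$. The upper bound holds because each level belongs to at most three of these strata. For the lower bound, write a linear combination as
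$$\sum_{j,i}s_{ji}(\phi_{ji}^++\phi_{ji}^-)+\sum_{j,i}y_{ji}(\phi_{ji}^+-\phi_{ji}^-).$$
The two sums are orthogonal. The first has the entry $2s_{ji}$ at a level shared by the pair $(j,i)$. In the second, for $j<L$, the orthogonal vectors $\bm a_j,\bm b_j,\bm c_j$ have the coefficients
$$\alpha_j=y_{j1}+y_{j2}+y_{j-1,3},\qquad\alpha_j'=y_{j1}+y_{j3},\qquad\alpha_j''=y_{j2}+y_{j3},$$
where $y_{-1,3}=0$. From $2y_{j3}-y_{j-1,3}=\alpha_j'+\alpha_j''-\alpha_j$ we get $\|y_{\cdot3}\|\le\|\alpha\|+\|\alpha'\|+\|\alpha''\|$. This in turn bounds $\|y_{\cdot1}\|$ and $\|y_{\cdot2}\|$, and proves the claim.

Let $P$ project onto the span of the amplifier strata, and put $\rho=1-c/(3I)$. Only equal or adjacent stages overlap. As in Demko, Moss and Smith (1984), the series $\Gamma^{-1}=(3I)^{-1}\sum_{s\ge0}(1-\Gamma/(3I))^s$ shows that the entries of $\Gamma^{-1}$ between stages $0$ and $j$ are at most $C\rho^j$ in absolute value. The blocks $\mathsf a_0^\pm$ meet only stage $0$, so
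\begin{equation}\label{F}
F:=|\la x,P\bm 1_{\mathsf a_0^+}\ra|+|\la x,P\bm 1_{\mathsf a_0^-}\ra|\le C\sum_{j<L}\rho^j\sum_{\phi\text{ in stage }j}|\la x,\phi\ra|.
\end{equation}

We can now define the main distribution. The battery edges are equally likely, with total probability $1/2$. The links are equally likely, with total probability $\eta\le1/4$. The amplifier has probability $1/2-\eta$, and its strata in stage $j$ have probability proportional to $\rho^j$. Apart from the amplifier, only links $0$ and $R$ change $Px$. By \eqref{energy} and \eqref{F}, the drift of $\|Px\|^2$ is at most $I-c'F+2\eta F$. Hence, for small $\eta$ and under the hypotheses of (P3),
\begin{equation}\label{Fbound}
\av F\le C_0,
\end{equation}
where $C_0$ depends only on $I$ and $\beta$.

Let $u^\pm=(1-P)\bm 1_{\mathsf a_0^\pm}$. By symmetry, $\|u^+\|^2=\|u^-\|^2=:\kappa\le N$. Since $\bm a_0-2^{-L}\bm a_L$ lies in the range of $P$,
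$$\kappa-\la u^+,u^-\ra=\tfrac12\|u^+-u^-\|^2\le N4^{-L}.$$
Only links $0$ and $R$ change $\la x,u^\pm\ra$, and $\la x,u^\pm\ra=\la U_Ru^--U_0u^+,u^\pm\ra$. Put $\zeta_0=\zeta_{R+1}=\kappa(U_R-U_0)$. As $|U_j|\le3T\le4^L$, we conclude that
\begin{equation}\label{ends}
|X_0-\zeta_0|\le N+F,\qquad|X_{R\ell+1}-\zeta_{R+1}|\le N+F.
\end{equation}

\medskip\noindent{\it Step 3: a lagging link is pushed forward.} Put $(\mathcal LU)_j=\zeta_j-\zeta_{j+1}$ for $0\le j\le R$. Then $\mathcal L$ is the Laplacian of a cycle on the links, with conductance $N/\ell$ between consecutive links and $\kappa$ between links $R$ and $0$. Let
$$\Pi_j=\frac{\ell v}{8N}\,j(R-j),\qquad W_j=U_j-\Pi_j.$$
We have $(\mathcal L\Pi)_j=-v/4$ for $0<j<R$, and $(\mathcal L\Pi)_j=v(R-1)/8$ for $j=0,R$. Call link $j$ \emph{lagging} if $W_j\le\min_iW_i+v/(8N)$. All conductances are at most $N$, so a lagging link has $(\mathcal LW)_j\ge-v/4$.

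Let $d_j=X_{j\ell}-X_{j\ell+1}$. Suppose that link $j$ is lagging, that $E_j$ occurs, and that $F\le v$. By \eqref{means} and \eqref{ends},
$$d_j\ge\frac v2-4N\quad(0<j<R),\qquad d_j\ge\frac{v(R-3)}8-3N-v-\frac{48v}\beta\quad(j=0,R).$$
Fix an odd $R\ge500/\beta$ and require $v>8N$. Then both bounds are positive. Consequently, in every state,
\begin{equation}\label{sign}
\sgn d_j\ge2\ind_{E_j}-1-2\ind\{j\text{ is not lagging}\}-2\ind\{F>v\}.
\end{equation}

\medskip\noindent{\it Step 4: proof of (P3).} Put $h=4(R+1)/(\beta\gamma)$, and consider the smoothed minimum
$$\Theta=-h\log\sum_{j=0}^Re^{-W_j/h},\qquad\lambda_j=\frac{\partial\Theta}{\partial W_j}=\frac{e^{-W_j/h}}{\sum_ie^{-W_i/h}}.$$
A step $\tau$ on link $j$ changes $\Theta$ by at least $\lambda_j\tau-1/h$. By \eqref{transfer}, the drift of $\Theta$ is at least
\begin{equation}\label{theta}
\frac{\eta\beta}{R+1}\Big(\sum_j\lambda_j\sgn d_j-\frac\gamma4\Big).
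\end{equation}
A link that is not lagging has $\lambda_j\le e^{-v/(8Nh)}$. The constants $R$, $h$, $\gamma$ and $C_0$ do not depend on $\ell$. We may therefore fix $\ell$ so large that $v>8N$ and
$$2(R+1)e^{-v/(8Nh)}\le\gamma/4,\qquad2C_0/v\le\gamma/4.$$

For small $\eta$, \eqref{transfer} shows that $\|Y\|^2$ has drift at most $C-c\|Y\|$, with constants independent of $\eta$ and $T$. So $\av\|Y\|$ is bounded. The weights $\lambda_j$ change only in link steps. By \eqref{events} and Lemma \ref{lem2}, we can fix $\eta$ so small that, for all large $T$ and all $j$,
$$\av\big[\lambda_j(\ind_{E_j}-\tfrac12-\gamma)\big]\ge-\frac{\gamma}{8(R+1)}.$$
Together with \eqref{sign} and \eqref{Fbound}, this gives $\av\sum_j\lambda_j\sgn d_j\ge2\gamma-3\gamma/4$. By \eqref{theta}, $\ep\Theta$ increases during the run by at least $\eta\beta\gamma t/(R+1)$. At the start $\Theta\ge-c_0T-C$. At all times $K=U_0+U_R\ge2\Theta$, because $\Pi_0=\Pi_R=0$. This proves (P3) for small $c_0$ and large $T_0$.

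\medskip
The pump and the idle stratum use at most $m_0+3L$ levels of each covariate, where $m_0=R\ell+4$. Given $m$ and $n$, put
$$T=\min\big\{n,\ \lfloor4^{\lfloor(m-m_0)/3\rfloor}/3\rfloor\big\}.$$
If $T\ge T_1$, then $\sqrt T\ge c\min\{\sqrt n,2^{m/3}\}$, and Lemma \ref{lem3} gives the theorem. Otherwise $\min\{\sqrt n,2^{m/3}\}$ is bounded by a constant. A single stratum then suffices, since it gives $\pr(M_t\ge1)\ge(1-\beta)/2$ for $t\ge1$. $\Box$

\subsection{Proof of Theorem \ref{thm4}}

Fix a large integer $q$ and put $n'=\lceil3n/(2q)\rceil$. Take the distribution of Lemma \ref{lem3} for the pump just constructed, with sample size $n'$ and $T=n'$. Let $\bm p$ be the uniform mixture of $q$ copies of it on disjoint sets of levels, and let $z$ agree on each copy with the function of that copy. Then each covariate has $O(\log n)$ levels, $|f(Z_1)|\le1$, and
$$K:=\sum_{t\le n}\varepsilon_tf(Z_t)=K^{(1)}+\cdots+K^{(q)},$$
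where $K^{(j)}$ is the contribution of copy $j$.

With probability tending to one, each copy receives between $n'/2$ and $n'$ patients. Condition on such an allocation of the patients to the copies. The $K^{(j)}$ are then independent, and they are symmetric because the procedure is symmetric in the treatments. By Lemma \ref{lem3}, the number $\nu$ of copies with $|K^{(j)}|\ge cn'$ dominates a binomial variable with parameters $q$ and $c$. We use the inequality of Erd\H os (1945): a sum of $\nu$ numbers of absolute value at least one, with independent uniform signs, falls in a given open interval of length two with probability at most $2^{-\nu}\binom{\nu}{\lfloor\nu/2\rfloor}$. Applied conditionally on the $|K^{(j)}|$, it gives $\pr(|K|<cn')\le\delta/2+o(1)$ when $q$ is large.

By \eqref{trivial} and the Cauchy--Schwarz inequality, $D_n=\sum_{k_1}D_n(1;k_1)$ satisfies $\ep D_n^2=O(n\log n)$. So both groups have size $n/2+o_P(n)$. Since $f$ is bounded,
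$$\widehat\vartheta-\vartheta=2K/n+o_P(1).$$
This proves the first claim. The sample variances are $O_P(1)$, so the estimated standard error is $O_P(n^{-1/2})$, and the second claim follows. $\Box$

\bigskip
\begin{center}REFERENCES\end{center}
\footnotesize
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item Aden-Ali, I. (2026). Optimal online discrepancy minimization in linear time. arXiv:2607.04388.
\item Alon, N. and Vu, V. H. (1997). Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs. \textit{Journal of Combinatorial Theory, Series A} \textbf{79}, 133--160.
\item Alweiss, R., Liu, Y. P. and Sawhney, M. (2021). Discrepancy minimization via a self-balancing walk. \textit{Proceedings of the 53rd ACM Symposium on Theory of Computing}, 14--20.
\item Bansal, N., Prabhu, M., Singla, S. and Sundaram, S. M. (2026). The cube-root phenomenon in online carpooling. arXiv:2609.21348.
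\item Cocozza-Thivent, C. (1985). Processus des misanthropes. \textit{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und Verwandte Gebiete} \textbf{70}, 509--523.
\item Czerwi\'nski, W., Dadush, D., Ergen, E., Ghosh, A., Lasota, S. and Orlikowski, \L. (2026). Greedy vector balancing. arXiv:2606.17991.
\item Demko, S., Moss, W. F. and Smith, P. W. (1984). Decay rates for inverses of band matrices. \textit{Mathematics of Computation} \textbf{43}, 491--499.
\item Efron, B. (1971). Forcing a sequential experiment to be balanced. \textit{Biometrika} \textbf{58}, 403--417.
\item Erd\H os, P. (1945). On a lemma of Littlewood and Offord. \textit{Bulletin of the American Mathematical Society} \textbf{51}, 898--902.
\item Fang, H. and Ma, W. (2026). A general (non-Markovian) framework for covariate adaptive randomization: Achieving balance while eliminating the shift. arXiv:2602.22648.
\item Hajek, B. (1982). Hitting-time and occupation-time bounds implied by drift analysis with applications. \textit{Advances in Applied Probability} \textbf{14}, 502--525.
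\item Hu, F., Ye, X. and Zhang, L.-X. (2023). Multi-arm covariate-adaptive randomization. \textit{Science China Mathematics} \textbf{66}, 163--190.
\item Hu, F. and Zhang, L.-X. (2020). On the theory of covariate-adaptive designs. arXiv:2004.02994.
\item Hu, Y. and Hu, F. (2012). Asymptotic properties of covariate-adaptive randomization. \textit{Annals of Statistics} \textbf{40}, 1794--1815.
\item Kulkarni, J., Reis, V. and Rothvoss, T. (2024). Optimal online discrepancy minimization. \textit{Proceedings of the 56th ACM Symposium on Theory of Computing}.
\item Ma, W., Hu, F. and Zhang, L.-X. (2015). Testing hypotheses of covariate-adaptive randomized clinical trials. \textit{Journal of the American Statistical Association} \textbf{110}, 669--680.
\item Ma, W., Li, P., Zhang, L.-X. and Hu, F. (2024). A new and unified family of covariate adaptive randomization procedures and their properties. \textit{Journal of the American Statistical Association} \textbf{119}, 151--162.
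\item Pocock, S. J. and Simon, R. (1975). Sequential treatment assignment with balancing for prognostic factors in the controlled clinical trial. \textit{Biometrics} \textbf{31}, 103--115.
\item Shao, J., Yu, X. and Zhong, B. (2010). A theory for testing hypotheses under covariate-adaptive randomization. \textit{Biometrika} \textbf{97}, 347--360.
\item Tao, Y. and Zhang, L.-X. (2026a). Theoretical properties of covariate-adaptive randomization with a diverging number of covariates. arXiv:2608.13442.
\item Tao, Y. and Zhang, L.-X. (2026b). An improved minimization method: Eliminating shift and variance inflation while maintaining marginal balance. arXiv:2611.08378.
\item Taves, D. R. (1974). Minimization: A new method of assigning patients to treatment and control groups. \textit{Clinical Pharmacology and Therapeutics} \textbf{15}, 443--453.
\item Taves, D. R. (2010). The use of minimization in clinical trials. \textit{Contemporary Clinical Trials} \textbf{31}, 180--184.
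\item Ye, T., Yi, Y. and Shao, J. (2022). Inference on the average treatment effect under minimization and other covariate-adaptive randomization methods. \textit{Biometrika} \textbf{109}, 33--47.
\end{enumerate}

\end{document}
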